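\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sh}{\mathcal{S}h}
\newcommand{\SH}{\widehat{\mathcal{S}h}}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Cone}{\operatorname{Cone}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Representations are sheaves for all Legendrian links in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

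\begin{abstract}
We prove the conjecture of Chantraine, Ng, and Sivek that the $A_\infty$ category of $n$-dimensional representations of the Chekanov--Eliashberg DGA of a Legendrian link in $\R^3$ is equivalent to the category of sheaves of microlocal rank $n$. The result holds for every link and every $n$, over any commutative ring, and with periodic as well as integer gradings. It follows from an explicit equivalence between dg modules over the DGA and all sheaves with microsupport on the link, which is defined over $\Z$ and needs no assumption on rotation numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A Legendrian link $\Lambda\subset\R^3$ has two invariants of very different origin. The Chekanov--Eliashberg DGA \cite{Che,ENS} is generated by Reeb chords and has a differential that counts holomorphic disks. The category of Shende, Treumann, and Zaslow \cite{STZ} consists of sheaves on the front plane with microsupport on $\Lambda$. Ng, Rutherford, Shende, Sivek, and Zaslow \cite{NRSSZ} proved that the one-dimensional representations of the DGA form an $A_\infty$ category equivalent to the category of sheaves of microlocal rank one.

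Building on \cite{CDGG}, Chantraine, Ng, and Sivek \cite{CNS} studied the $A_\infty$ category $\Rep_n(\Lambda,\kk)$ of $n$-dimensional representations over a field $\kk$. They conjectured that it is equivalent to the dg category $\Sh_n(\Lambda,\kk)$ of sheaves of microlocal rank $n$ \cite[Conjecture 1.1]{CNS}. Their main theorem is that the two cohomology categories agree for a family of $(2,m)$ torus links. We prove the whole conjecture, in a stronger form.

\begin{thm}\label{thm:main}
Let $\Lambda\subset\R^3$ be a Legendrian link with a Maslov potential, and let $\kk$ be a commutative ring. For every $n\geq1$ there is an $A_\infty$ equivalence
\[
\Rep_n(\Lambda,\kk)\xrightarrow{\ \sim\ }\Sh_n(\Lambda,\kk).
\]
These are the restrictions of a single $A_\infty$ equivalence $\Rep_{<\infty}(\Lambda,\kk)\to\Sh_{<\infty}(\Lambda,\kk)$ between the categories which contain the objects of all ranks $n$.

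The same holds for a $\Z/h$-valued Maslov potential, if both sides are defined over $\kk[u^{\pm1}]$ with $|u|=h$. Here $h$ is even, or else $2=0$ in $\kk$.
\end{thm}

The proof passes through larger categories. Choose base points on $\Lambda$ and regard the DGA as a dg category $\A$ whose objects are the arcs between base points. A dg module $M$ then assigns a complex $M(j)$ to each arc $j$. Let $D(\A)$ be the derived category of dg modules. Let $\SH(\Lambda,\kk)$ be the category of all complexes of sheaves on $\R^2$ with microsupport on $\Lambda$ and acyclic stalks for $z\ll0$, with no finiteness conditions.

\begin{thm}\label{thm:modules}
For every Legendrian link $\Lambda\subset\R^3$, with arbitrary rotation numbers, and every commutative ring $\kk$, there is an equivalence of dg categories
\[
F:D(\A\otimes\kk)\xrightarrow{\ \sim\ }\SH(\Lambda,\kk)
\]
such that the microstalk of $F(M)$ along the arc $j$ is $M(j)$, shifted by the Maslov potential. In particular, perfect modules correspond to compact objects, and modules for which every $M(j)$ is perfect correspond to constructible sheaves. For a plat front, $F$ is given by the formula \eqref{eq:F}.
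\end{thm}

\begin{rem}
Murray \cite{Mur} showed that, for a knot and a finite field, the homotopy cardinality of $\Rep_n$ is a multiple of the $n$-colored ruling polynomial. By Theorem~\ref{thm:main}, his formula also counts the sheaves of microlocal rank $n$.
\end{rem}

\subsection{Motivation and earlier work}

For $n=1$, an integer grading, and field coefficients, Theorem~\ref{thm:main} is the theorem of \cite{NRSSZ}. As in that paper, we cut a plat front into vertical slices, using the idea of Sivek's bordered DGA \cite{Siv}. The local argument of \cite{NRSSZ} rests on a classification of objects which is special to rank one; see \cite[\S1.2]{CNS}. We avoid classification by allowing all ranks, including infinite ones. The category of a slice then has a few compact generators, and it suffices to compare morphisms between them.

An equivalence of the same shape as Theorem~\ref{thm:modules} can be reached by Floer theory, and we do not claim that shape as new. Ganatra, Pardon, and Shende \cite[Corollary 6.15]{GPS} identify sheaves with modules over the wrapped Floer algebra of linking disks. Ekholm--Lekili \cite{EL} and Asplund--Ekholm \cite{AE} identify that algebra with a Chekanov--Eliashberg algebra with loop space coefficients. Theorem~\ref{thm:modules} supplies an explicit functor and an elementary proof for the combinatorial DGA over $\Z$. The comparison of perfect modules over this DGA with compact sheaves is still recorded as a conjecture in \cite{Cas}. The Floer-theoretic route also does not involve $\Rep_n$, whose morphisms and products are defined by parallel copies of $\Lambda$.

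More recently, Liu \cite{Liu} proved a Morita equivalence between a partially wrapped contact Fukaya category, which contains $\Rep_n$, and a wrapped sheaf category. His main theorem does not assert that $\Rep_n$ corresponds to $\Sh_n$, and he notes that the correspondence between augmentations and rank one sheaves fails in $J^1S^2$. Our results concern only $\R^3$. For rainbow closures, the rank one cohomological sheaf category was computed in \cite{Rod}.

Several of our tools are known. The short resolution in Lemma~\ref{lem:short} is standard \cite[\S3.6]{Kel}, and was applied to Chekanov--Eliashberg algebras in \cite{Leg,CDG}. The changes of basis in Lemma~\ref{lem:basis} are a universal form of the handleslides in Morse complex sequences \cite{HR}. Filtered complexes are used to describe Legendrian tangles in \cite{NRSSZ,Hai}, and sheaves are built from augmentations of surfaces in \cite{RS}. Our functor is in the spirit of a proposal attributed in \cite[\S1.2]{CNS} to Bourgeois and Shende, following Viterbo.

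\subsection{Organization}

In Section~\ref{sec:rep} we embed the representation category in $D(\A)$. In Section~\ref{sec:plat} we describe the DGA of a plat by changes of basis in a single complex. Section~\ref{sec:sheaves} computes the sheaf categories of slices. In Section~\ref{sec:equiv} we define $F$ and prove both theorems.

\section{The representation category and dg modules}\label{sec:rep}

From now on we allow the commutative ring $\kk$ to be graded, provided that it is concentrated in even degrees or that $2=0$. This includes the periodic case. Complexes are cohomological, so an element of the DGA of degree $|a|$ lies in cohomological degree $-|a|$. Derived categories are taken with their dg enhancements, and limits of categories are homotopy limits.

\subsection{The DGA as a category}

Orient $\Lambda$ and choose $q$ base points, at least one on each component. They cut $\Lambda$ into $q$ \emph{arcs}. Choose a $\Z$-valued Maslov potential $\mu$ on the arcs, which may jump by an even integer at each base point. This is always possible, and the jumps determine the degrees of the invertible generators $t_1,\dots,t_q$. A Maslov potential in the usual sense has no jumps. A $\Z/h$-valued potential lifts to one whose jumps are multiples of $h$.

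We use the fully noncommutative DGA with the signs of \cite[\S2.2]{NRSSZ}. For a Reeb chord $a$, let $r(a)$ and $c(a)$ be the arcs containing its upper and lower endpoints. Let $r(t_j)$ and $c(t_j)$ be the arcs before and after the $j$-th base point. Each word in $\partial a$ is a path from $r(a)$ to $c(a)$ in the resulting quiver. Paths therefore span a dg category $\A$, with products written from left to right. In this section we extend its scalars to $\kk$.

Modules are right dg modules. A representation $\rho$ of the DGA in $\Mat_n(\kk)$ is the same as a module $V_\rho$ in which each $V_\rho(j)$ is the space $\kk^n$ of row vectors, with zero differential.

Call a dg category $\cD$ \emph{semi-free} if it has finitely many objects and is freely generated by a finite ordered set, with some closed generators inverted, in such a way that $\partial g$ involves only generators before $g$. The category $\A$ is semi-free by the action filtration. For such a $\cD$, let $S$ be the span of the identity morphisms, and put
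\[
\Omega=\ker(\cD\otimes_S\cD\to\cD),\qquad
P(M)=M\otimes_{\cD}\Cone(\Omega\to\cD\otimes_S\cD).
\]
For a morphism $\gamma$ of $\cD$, write $\langle\gamma\rangle=\gamma\otimes1-1\otimes\gamma\in\Omega$.

\begin{lemma}\label{lem:short}
The graded bimodule $\Omega$ is free on the elements $\langle g\rangle$, where $g$ runs over the generators (counting only one of $t^{\pm1}$), and $\partial\langle g\rangle=\langle\partial g\rangle$. The projection $P(M)\to M$ is a quasi-isomorphism. If each $M(j)$ is cofibrant over $\kk$, then $P(M)$ is cofibrant. In that case $\RHom(M,N)$ is computed by $\Hom_\cD(P(M),N)$, whose underlying graded module is, up to shifts of the summands,
\begin{equation}\label{eq:short}
\bigoplus_j\Hom(M(j),N(j))\ \oplus\ \bigoplus_g\Hom\big(M(r(g)),N(c(g))\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $\gamma\mapsto\langle\gamma\rangle$ is the universal derivation vanishing on $S$. Such a derivation can be prescribed freely on the generators, which gives the first claim. The sequence $0\to\Omega\to\cD\otimes_S\cD\to\cD\to0$ splits as left modules, so it stays exact after tensoring with $M$. Finally, the order on the generators gives $P(M)$ a finite filtration. Each quotient is a shift of some $M(j)$ tensored with a representable module.
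\end{proof}

\begin{lemma}\label{lem:transfer}
If every $M(j)$ is quasi-isomorphic to $\kk^n$, then $M$ is isomorphic in $D(\A)$ to some $V_\rho$.
\end{lemma}

\begin{proof}
Let $N(j)\supset M(j)$ be the cone of a quasi-isomorphism $\kk^n\to M(j)$, so that $N(j)$ is acyclic. Consider graded maps $N(i)\to N(j)$ that carry $M(i)$ into $M(j)$. Restriction to $M(i)$ is surjective, and its kernel $\Hom(\kk^n[1],N(j))$ is acyclic. We can therefore lift the action of the generators from $M$ to $N$ one at a time, compatibly with $\partial$.

The lift of $t_j$ is a chain map of acyclic complexes which is invertible on $M$. It induces a quasi-isomorphism on the quotient $\kk^n[1]$, hence an isomorphism, so the lift is invertible. Thus $N$ is an acyclic $\A$-module, and $M\cong(N/M)[-1]$ in $D(\A)$.
\end{proof}

\subsection{The representation category}

We recall \cite[\S2.2]{CNS}, allowing all ranks at once. If $\rho$ and $\rho'$ have dimensions $n$ and $n'$, then
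\[
\Hom(\rho,\rho')=\bigoplus_z\Mat_{n\times n'}(\kk)\,z^\vee .
\]
Here $z$ runs over the Reeb chords, a symbol $x_j$ of degree $0$ for each base point, and a symbol $y_j$ of degree $-1$ for each arc. The element $z^\vee$ has degree $|z|+1$. We write $f_z$ for the coefficient of $z^\vee$ in $f$, and $\|f\|=\deg f-1$.

The generators of the $(l+1)$-copy of $\Lambda$ are arranged in matrices indexed by $0,\dots,l$. These are $A=(a^{ik})$ for each chord $a$, the diagonal matrices $\Delta_j=\operatorname{diag}(t_j^i)$, the upper unitriangular matrices $X_j=(x_j^{ik})$, and the strictly upper triangular matrices $Y_j=(y_j^{ik})$. Let $\Phi$ be the multiplicative map with $\Phi(a)=A$ and $\Phi(t_j)=\Delta_jX_j$. By \cite[Proposition 4.14]{NRSSZ}, the differential is
\begin{equation}\label{eq:copy}
\begin{aligned}
\partial A&=\Phi(\partial a)+Y_{r(a)}A-(-1)^{|a|}AY_{c(a)},\\
\partial X_j&=\Delta_j^{-1}Y_{r(t_j)}\Delta_jX_j-X_jY_{c(t_j)},\qquad \partial Y_j=Y_j^2 .
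\end{aligned}
\end{equation}
Given $f_i\in\Hom(\rho_{i-1},\rho_i)$ for $1\le i\le l$, define $\nu_l(f_1,\dots,f_l)\in\Hom(\rho_0,\rho_l)$ as follows. Its $z^\vee$ coefficient is obtained from $\partial z^{0l}$ by substituting $\rho_i(a)$ for $a^{ii}$, $\rho_i(t_j)$ for $t_j^i$, $(f_i)_w$ for each generator $w^{i-1,i}$, and zero for all other generators.

The $A_\infty$ operations of \cite{CNS} send $(f_l,\dots,f_1)$ to $(-1)^\sigma\nu_l(f_1,\dots,f_l)$. The sign defined in \cite[\S2.1]{CNS} can be rewritten as
\[
\sigma\equiv\sum_{i<k}\|f_i\|\|f_k\|+\sum_i(i-1)\deg f_i\pmod2 .
\]
The second sum is the suspension sign, and it disappears when we pass to the bar construction. Now rescale each homogeneous $f$ by $(-1)^{\|f\|(\|f\|+1)/2}$. The bar differential $b$ becomes the coderivation with components
\begin{equation}\label{eq:bar}
f_l\otimes\dots\otimes f_1\longmapsto(-1)^{1+\|f_1\|+\dots+\|f_l\|}\,\nu_l(f_1,\dots,f_l).
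\end{equation}
A further rescaling by $(-1)^{\|f\|}$ would replace $b$ by $-b$, so the convention for the overall sign of $b$ is immaterial. We use \eqref{eq:bar} as the definition of $\Rep_{<\infty}(\Lambda,\kk)$, including when $\kk$ is graded.

\subsection{The embedding}

\begin{prop}\label{prop:embed}
There is a cohomologically fully faithful $A_\infty$ functor $G$ from $\Rep_{<\infty}(\Lambda,\kk)$ to cofibrant $\A$-modules with $G(\rho)=P(V_\rho)$. The essential image of $\Rep_n(\Lambda,\kk)$ in $D(\A)$ consists of the modules with $M(j)\simeq\kk^n$ for all $j$.
\end{prop}

\begin{proof}
We interpret \eqref{eq:copy} as the definition of one large module, and then resolve that module.

\emph{The convolution algebra.} Let $B$ be the bar construction. It is spanned by words $\omega=f_l\otimes\dots\otimes f_1$ from $\rho_0$ to $\rho_l$, of degree $|\omega|=\sum\|f_i\|$, including an empty word at each object. Let $E$ be the graded algebra of linear functions that assign to each such word a matrix of size $\dim\rho_0\times\dim\rho_l$. Its product and differential are
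\[
(\phi\psi)(\omega)=\sum_{i=0}^l\phi(f_i\otimes\dots\otimes f_1)\,\psi(f_l\otimes\dots\otimes f_{i+1}),
\qquad
(\delta\phi)(\omega)=(-1)^{|\omega|+1}\phi(b\omega).
\]
Let $W_0$ be spanned by the tensors $\omega\otimes v$ with $v\in\kk^{\dim\rho_0}$. Then $E$ acts on $W_0$ on the right by
\[
(\omega\otimes v)\phi=\sum_{i=0}^l f_l\otimes\dots\otimes f_{i+1}\otimes v\,\phi(f_i\otimes\dots\otimes f_1).
\]
Because $b$ is a coderivation, $E$ is a dg algebra and $b(w\phi)=(bw)\phi+(-1)^{|w|}w\,\delta\phi$. The action commutes with the left coaction of $B$, which splits off letters from the left end of a word.

Let $\hat z\in E$ send each one-letter word $f$ to $f_z$ and all other words to zero. For a generator $g$ of $\A$, let $\bar g\in E$ send the empty word at $\rho$ to $\rho(g)$ and all other words to zero. Put
\[
A=\bar a+\hat a,\qquad \Delta_j=\bar t_j,\qquad X_j=1+\hat x_j,\qquad Y_j=\hat y_j .
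\]
The element $X_j$ is invertible by the geometric series. Evaluating a product of these elements on $\omega$ is exactly the substitution that defines $\nu_l$. By \eqref{eq:bar}, $\delta\hat z(\omega)$ is the $z^\vee$ coefficient of $\nu_l(f_1,\dots,f_l)$. Hence the equations \eqref{eq:copy} hold in $E$, with $\delta$ on the left side; on empty words they say that $\rho(\partial a)=0$. We also have $\delta\Delta_j=0$. Defining $\Phi$ as before, we conclude that
\begin{equation}\label{eq:Phi}
\delta Y_j=Y_j^2,\qquad
\delta\Phi(\gamma)=\Phi(\partial\gamma)+Y_i\Phi(\gamma)-(-1)^{|\gamma|}\Phi(\gamma)Y_j
\end{equation}
for every path $\gamma$ from $i$ to $j$. Indeed, the second identity holds for generators and is preserved by products and inverses.

\emph{The functor.} Let $W(j)$ be $W_0$ with the differential
\[
dw=bw+(-1)^{|w|}wY_j,
\]
and let $\A$ act through $\Phi$. The first identity in \eqref{eq:Phi} gives $d^2=0$. The second gives $d(w\gamma)=(dw)\gamma+(-1)^{|w|}w\,\partial\gamma$. Thus $W$ is a dg $\A$-module with a commuting dg $B$-comodule structure, and so is $P(W)$.

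By Lemma~\ref{lem:short}, the underlying graded module and comodule of $P(W)$ is spanned by the tensors $\omega\otimes\xi$ with $\xi\in P(V_{\rho_0})$, and $\A$ acts on the factor $\xi$. The empty words span the subcomplex $\bigoplus_\rho P(V_\rho)$. A differential on such a cofree comodule is determined by its components landing in the empty words. For $l\ge1$ these are $\A$-linear maps
\[
G_l(f_l,\dots,f_1):P(V_{\rho_0})\to P(V_{\rho_l}).
\]
The equation $d^2=0$ says that they form a twisting cochain, or equivalently an $A_\infty$ functor $G$.

\emph{Full faithfulness.} For $f\in\Hom(\rho,\rho')$, compose $G_1(f)$ with the quasi-isomorphism $P(V_{\rho'})\to V_{\rho'}$, which kills the summand coming from $\Omega$. Up to signs, the composite acts on the generators of $P(V_\rho)$ by
\[
v\otimes1_j\mapsto vf_{y_j},\qquad
v\otimes\langle a\rangle\mapsto vf_a,\qquad
v\otimes\langle t_j\rangle\mapsto v\rho(t_j)f_{x_j}.
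\]
The first formula comes from the term $wY_j$ in $d$. The other two come from the term $g\otimes1$ in $\langle g\rangle$. Since $\rho(t_j)$ is invertible, \eqref{eq:short} shows that $\Hom(\rho,\rho')\to\Hom_\A(P(V_\rho),V_{\rho'})$ is bijective. As $P(V_\rho)$ is cofibrant, $G_1$ is a quasi-isomorphism. In particular $G$ preserves cohomological units. Its essential image is given by Lemma~\ref{lem:transfer}.
\end{proof}

\section{The DGA of a plat}\label{sec:plat}

We work over $\Z$ from here until Section~\ref{ssec:proofs}.

\subsection{Reduction to plats}\label{ssec:reduction}

We use the following invariance results; see \cite{Che,ENS,NR} and \cite[\S\S2.2, 4.3]{NRSSZ}. With one base point on each component, a Legendrian isotopy changes the DGA by a stable tame isomorphism respecting $r$ and $c$. Moving a base point through a crossing changes it by an isomorphism that multiplies the crossing by $t^{\pm1}$. Splitting a base point replaces $t$ by $t't''$.

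On $\A$, the first two operations are quasi-isomorphisms, and the third adjoins a copy of an existing object. So they preserve $D(\A)$, and they preserve the complexes $M(j)$ up to shifts by jumps of $\mu$. On the sheaf side, a Legendrian isotopy induces an equivalence that preserves microstalks \cite[Theorem 3.7]{GKS}, \cite{STZ}.

We may therefore assume that the front is a plat. Its $q$ left cusps lie on one vertical line, its $q$ right cusps lie on another, and its crossings $a_1,\dots,a_p$ occur in this order from left to right. We use the resolution of \cite{Ng}, which adds a chord $b_j$ and a loop at the $j$-th right cusp. We put one base point on each loop, so that each arc contains exactly one left cusp.

Number the strands $1,\dots,2q$ from top to bottom at the left end, and keep these labels through the crossings. Strand $i$ lies on the arc $s(i)=\lceil i/2\rceil$ and has potential $\mu_i$. Let $j^+$ and $j^-$ be the upper and lower strands at the $j$-th right cusp.

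Cover the $x$-axis by open intervals $U_0,\dots,U_{p+1}$ such that only consecutive ones meet. We require that the left cusps lie over $U_0$, that $a_m$ lies over $U_m$, that the right cusps lie over $U_{p+1}$, and that no singularity lies over any $V_m=U_{m-1}\cap U_m$. Let $\A_m\subset\A$ be generated by $a_1,\dots,a_m$, with all $q$ objects.

\subsection{Crossings}

Consider the embedded half-disks that begin at a left cusp, have convex corners at crossings, and end on a vertical line over $V_{m+1}$. Let $D^m_{ik}\in\A_m$ be the signed sum of the boundary words of those whose upper and lower boundaries end on strands $i$ and $k$. It is a sum of paths from $s(i)$ to $s(k)$ of degree $\mu_i-\mu_k-1$. It vanishes unless $i$ lies above $k$ over $V_{m+1}$. The only nonzero entries of $D^0$ are $D^0_{2j-1,2j}=1$.

Suppose that strand $\alpha$ descends through $a_m$ and strand $\beta$ ascends, so $|a_m|=\mu_\alpha-\mu_\beta$. When $|a_m|$ is even, we put the negative orientation signs in the bottom and right quadrants; the other choice replaces $a_m$ by $-a_m$. A half-disk can end at $a_m$, turn a corner there, or continue without a corner. This gives $\partial a_m=D^{m-1}_{\alpha\beta}$ and
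\begin{equation}\label{eq:recursion}
\begin{aligned}
D^m_{i\beta}&=D^{m-1}_{i\beta}+D^{m-1}_{i\alpha}a_m&&\text{for $i$ above the crossing},\\
D^m_{\alpha k}&=D^{m-1}_{\alpha k}-(-1)^{|a_m|}a_mD^{m-1}_{\beta k}&&\text{for $k$ below the crossing}.
\end{aligned}
\end{equation}
We have $D^m_{\alpha\beta}=D^m_{\beta\alpha}=0$, and the other entries are unchanged. The chords $b_j$ have odd degree, and
\begin{equation}\label{eq:cusp}
\partial b_j=\tau_j+w_j,\qquad\text{where }\tau_j=t_j^{\pm1}\text{ and }w_j=D^p_{j^+j^-}.
\end{equation}
For example, take $q=2$, with all crossings of degree $0$ and in the middle two positions. Then \eqref{eq:recursion} gives $w_1=P_p$ and $w_2=Q_p$, the polynomials of \cite[\S3]{CNS}.

Let $C$ be the free left $\A$-module with one generator $e^0_i$ of degree $-\mu_i$ at the object $s(i)$ for each strand $i$. Give it the differential $de^0_{2j-1}=e^0_{2j}$, $de^0_{2j}=0$. Define new bases successively by
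\begin{equation}\label{eq:basis}
e^m_\alpha=e^{m-1}_\alpha-a_me^{m-1}_\beta,\qquad e^m_i=e_i^{m-1}\quad(i\ne\alpha).
\end{equation}

\begin{lemma}\label{lem:basis}
We have $de^m_i=\sum_kD^m_{ik}e^m_k$. Consequently $\partial D^m_{ik}=\sum_l(-1)^{\mu_i-\mu_l}D^m_{il}D^m_{lk}$.
\end{lemma}

\begin{proof}
We induct on $m$. For $i$ above the crossing, substituting $e^{m-1}_\alpha=e^m_\alpha+a_me^m_\beta$ in $de_i^{m-1}$ gives the first line of \eqref{eq:recursion}. For $i=\alpha$ we have
\[
de^m_\alpha=\sum_kD^{m-1}_{\alpha k}e^{m-1}_k-(\partial a_m)e^{m-1}_\beta-(-1)^{|a_m|}a_m\sum_kD^{m-1}_{\beta k}e^{m-1}_k .
\]
The multiples of $e^{m-1}_\beta$ cancel, and what remains is the second line. The other rows do not change. The last assertion is the equation $d^2=0$.
\end{proof}

\subsection{Right cusps}

Each $w_j$ is closed, because $j^+$ and $j^-$ are adjacent strands.

\begin{prop}\label{prop:localize}
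Restriction $D(\A)\to D(\A_p)$ is fully faithful. Its essential image consists of the modules on which every $w_j$ acts by a quasi-isomorphism.
\end{prop}

\begin{proof}
We may assume that each $M(j)$ is a complex of free abelian groups, and hence cofibrant. Apply Lemma~\ref{lem:short} to $\A$ and $\A_p$, using $\tau_j$ as the invertible generators. Restriction is then a surjection between the two complexes \eqref{eq:short}, whose kernel consists of the summands indexed by $\tau_j$ and $b_j$. We have $\partial\langle b_j\rangle=\langle\tau_j\rangle+\langle w_j\rangle$ with $w_j\in\A_p$. So this kernel is the cone of an isomorphism, and restriction is fully faithful.

On an $\A$-module, $w_j$ is homotopic to the isomorphism $-\tau_j$. Conversely, let $M$ be an $\A_p$-module on which every $w_j$ is a quasi-isomorphism. We must replace these maps by actual isomorphisms.

Let $T$ be the direct sum of $\kappa$ copies of every shift of $\Cone(\mathrm{id}_\Z)$, where $\kappa$ is an infinite cardinal at least as large as the rank of $M$. Then $K\oplus T\cong T$ for any acyclic complex $K$ of free abelian groups of rank at most $\kappa$. Write the action of $w_j$ as a degree zero map $w:N\to N'$. Together with the inclusion into the cone, it gives a degreewise split injection $N\to N'\oplus\Cone(\mathrm{id}_N)$. This injection is a quasi-isomorphism, so its cokernel $K$ is contractible and
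\[
N\oplus K\cong N'\oplus\Cone(\mathrm{id}_N).
\]
Adding $T$ gives an isomorphism $N\oplus T\to N'\oplus T$ homotopic to $w\oplus0$.

Since $\End(T)$ is acyclic, we can define, one generator at a time, an $\A_p$-module with value $T$ at every object. Add this acyclic module to $M$. On the sum, let $\tau_j$ act by an isomorphism homotopic to $-w_j$, and let $b_j$ act by the homotopy. By \eqref{eq:cusp}, the result is an $\A$-module whose restriction is quasi-isomorphic to $M$.
\end{proof}

\section{The sheaf category of a slice}\label{sec:sheaves}

\subsection{Microsupport}

The front divides the plane into regions, edges, crossings, and cusps. For an open interval $I$, let $\SH(I)$ be the full subcategory of the unbounded derived category of sheaves on $I\times\R$ whose objects $\cF$ have locally constant cohomology on these strata and satisfy the following conditions.
\begin{enumerate}
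\item[(S1)] The generization map from each edge, crossing, or cusp to the region directly below it is a quasi-isomorphism.
\item[(S2)] At a crossing $x$, with upper edges $nw,ne$ and upper region $N$, the total complex of $\cF_x\to\cF_{nw}\oplus\cF_{ne}\to\cF_N$ is acyclic.
\item[(S3)] The stalk in the bottom region is acyclic.
\end{enumerate}
Conditions (S1) and (S2) are the combinatorial form of the microsupport condition; see \cite[Theorem 3.12]{STZ} and \cite[\S4.3]{CNS}, and \cite[\S4]{GPS} for microsupport without finiteness assumptions. Thus $\SH(\R)=\SH(\Lambda,\Z)$.

The \emph{microstalk} along an edge is the cone of the generization map to the region above it. With coefficients in $\kk$, the category $\Sh_n(\Lambda,\kk)$ consists of the objects whose microstalk along each edge is $\kk^n[\mu]$.

The three conditions are preserved by cones and direct sums. They are also local on the $x$-axis, so descent for sheaves gives
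\begin{equation}\label{eq:descent}
\SH(I\cup I')\simeq\SH(I)\times_{\SH(I\cap I')}\SH(I')
\end{equation}
for overlapping intervals $I$ and $I'$.

Write strand $i$ as the graph of a function $h_i$, extended continuously by constants beyond the cusps. Let $O_i=\{z>h_i(x)\}$, and let $E_i$ be the constant sheaf $\Z$ on $O_i$, extended by zero. Over an interval on which $h_i\geq h_k$, there is an inclusion $E_i\to E_k$.

\subsection{Cusps}

Let $I$ be $U_0$, $V_{p+1}$, or $U_{p+1}$. The strands over $I$ are paired by the neighboring cusps. Let $Z_j\subset I\times\R$ be the set between the $j$-th pair, including its upper edge but not its lower edge or cusp point.

\begin{lemma}\label{lem:cusps}
The functor $D(\Z)^q\to\SH(I)$ given by $(N_j)\mapsto\bigoplus_j(N_j)_{Z_j}$ is fully faithful. Its essential image consists of the objects which are acyclic in all regions outside the $Z_j$. It is an equivalence for $I=U_0$ and $I=U_{p+1}$.
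\end{lemma}

\begin{proof}
The sets $Z_j$ are locally closed and contractible, with disjoint closures. This gives full faithfulness. If $\cF$ is acyclic in the outside regions, then (S1) shows that it is acyclic off $\bigcup Z_j$ and locally constant on each $Z_j$. So it lies in the image. Over $U_0$ and $U_{p+1}$ the only outside region is the bottom one, and (S3) applies.
\end{proof}

\subsection{Crossings}

\begin{lemma}\label{lem:generators}
Let $I=V_m$ or $I=U_m$, with $1\le m\le p$. The sheaves $E_i$ are compact generators of $\SH(I)$. We have $\RHom(E_i,E_k)=\Z$, generated by the inclusion, if $h_i\ge h_k$ throughout $I$. Otherwise $\RHom(E_i,E_k)=0$.
\end{lemma}

\begin{proof}
Each $E_i$ satisfies (S1)--(S3). Let $R_i$ be the lowest region in $O_i$. If strand $i$ passes through the crossing, this is the region to the left or right of the crossing. We claim that for $\cF\in\SH(I)$,
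\begin{equation}\label{eq:stalk}
\RHom(E_i,\cF)=R\Gamma(O_i,\cF)\simeq\cF_{R_i}.
\end{equation}

Starting from $R_i$, we exhaust $O_i$ by adding open stars of strata $\sigma$, from bottom to top. The strata we use are the strands in $O_i$ that avoid the crossing, and the crossing itself if it lies in $O_i$. If strand $i$ passes through the crossing, we use the one edge at the crossing that lies in $O_i$ in place of the crossing. Each star meets the previous union exactly in the region directly below $\sigma$. Sections over the star compute $\cF_\sigma$, so by (S1) they restrict quasi-isomorphically to that region. Mayer--Vietoris now gives \eqref{eq:stalk}.

Stalks commute with direct sums, so $E_i$ is compact. The $R_i$ are all the regions except the bottom one and the one above the crossing. If every $\cF_{R_i}$ is acyclic, then (S1)--(S3) force $\cF\simeq0$, so the $E_i$ generate. The last assertion is \eqref{eq:stalk} for $\cF=E_k$.
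\end{proof}

\section{Construction of the equivalence}\label{sec:equiv}

\subsection{The functor}

For an $\A$-module $M$, consider the complex $M\otimes_\A C$. For each $m$ it is the direct sum of the graded groups $M(s(i))e_i^m$. We define a subsheaf of the constant sheaf on $\R^2$ with fiber $M\otimes_\A C$ by
\begin{equation}\label{eq:F}
F(M)|_{U_m\times\R}=\bigoplus_{i=1}^{2q}M(s(i))\,e^m_i\otimes E_i ,
\end{equation}
where we set $e_i^{p+1}=e_i^p$ and $D^{p+1}=D^p$. In words, the stalk at a point is the sum of the summands belonging to the strands below that point.

This is a subcomplex by Lemma~\ref{lem:basis}, because $D^m_{ik}\neq0$ implies $h_i\geq h_k$ throughout $U_m$. The two definitions over $V_m$ agree by \eqref{eq:basis}, because $O_\alpha\subset O_\beta$ there. So $F$ is a dg functor to complexes of sheaves. It preserves cones, direct sums, and quasi-isomorphisms.

We check that $F(M)$ lies in $\SH(\R)$. Over $U_m$ with $1\le m\le p$, it is an iterated extension of the sheaves $M(s(i))[\mu_i]\otimes E_i$. Over $U_0$ it is a direct sum of cones of the inclusions $E_{2j-1}\to E_{2j}$, tensored with shifts of $M(j)$. Hence
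\begin{equation}\label{eq:left}
F(M)|_{U_0\times\R}\simeq\bigoplus_j\big(M(j)[\mu_{2j}]\big)_{Z_j}.
\end{equation}
Over $U_{p+1}$ it is an iterated extension of the cones of the maps $w_j\otimes(E_{j^+}\to E_{j^-})$. Since $w_j$ is a quasi-isomorphism, each of these cones is quasi-isomorphic to a constant complex on $Z_j$. Thus $F(M)\in\SH(\R)$. Its microstalk along strand $i$ is $M(s(i))[\mu_i]$.

Put $I_m=U_0\cup\dots\cup U_m$. Over $I_m$, formula \eqref{eq:F} uses only the action of $\A_m$. It therefore defines functors
\[
F_m:D(\A_m)\to\SH(I_m),\qquad0\le m\le p .
\]

\subsection{A single crossing}

Fix $m$ with $1\le m\le p$, and let $\alpha,\beta$ be the strands of $a_m$. Let $\B$ be the semi-free dg category whose objects are the $2q$ strands, with a generator $p_{ik}$ of degree $\mu_i-\mu_k-1$ whenever $i$ lies above $k$ over $V_m$, and with
\[
\partial p_{ik}=\sum_l(-1)^{\mu_i-\mu_l}p_{il}p_{lk}.
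\]
Form $\B'$ by adjoining a generator $a$ with $\partial a=p_{\alpha\beta}$.

A $\B$-module $M$ gives a complex $\bigoplus_iM(i)e_i$, with $de_i=\sum_kp_{ik}e_k$. Formula \eqref{eq:F} then defines $F_\B:D(\B)\to\SH(V_m)$. For a $\B'$-module we first replace $e_\alpha$ by $e_\alpha-ae_\beta$. The computation in Lemma~\ref{lem:basis} shows that the same formula now defines $F_{\B'}:D(\B')\to\SH(U_m)$.

\begin{prop}\label{prop:local}
The functors $F_\B$ and $F_{\B'}$ are equivalences.
\end{prop}

\begin{proof}
Let $\cD$ be $\B$ or $\B'$. Let $S_i$ be the module with $\Z$ at the object $i$ and zero elsewhere. All generators of $\cD$ point downward in the order of the strands over $V_m$. So each module has a finite filtration with quotients $M(i)\otimes S_i$, and the $S_i$ generate $D(\cD)$. They are compact because $P(S_i)$ is a finite extension of shifts of representable modules.

We have $F_\cD(S_i)=E_i[\mu_i]$, and $F_\cD$ preserves cones and direct sums. By Lemma~\ref{lem:generators}, it remains to show that $F_\cD$ is a quasi-isomorphism on each $\RHom(S_i,S_k)$.

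By Lemma~\ref{lem:short}, this complex has a basis consisting of the identity if $i=k$, together with one element for each generator from $i$ to $k$. Its differential is dual to the linear part of $\partial$. For $\cD=\B'$ and $(i,k)=(\alpha,\beta)$, the elements dual to $a$ and $p_{\alpha\beta}$ cancel. In every other case there is at most one basis element. So the cohomology is a shift of $\Z$ exactly when $h_i\geq h_k$ throughout the interval, and is zero otherwise. This agrees with Lemma~\ref{lem:generators}.

For $i=k$, the identity maps to the identity. For $i\ne k$, a generator of the cohomology classifies the extension which has one copy of $\Z$ at each of $i$ and $k$, with $p_{ik}$ acting by the identity and all other generators by zero. The functor sends this extension to a shift of the cone of the inclusion $E_i\to E_k$. Hence it sends a generator to a generator.
\end{proof}

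\subsection{Proofs of the main theorems}\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
By Section~\ref{ssec:reduction} we may take the front to be a plat. We first work over $\Z$, and show by induction that each $F_m$ is an equivalence. For $m=0$ we have $D(\A_0)=D(\Z)^q$, and the claim follows from \eqref{eq:left} and Lemma~\ref{lem:cusps}.

Let $1\le m\le p$. By Lemma~\ref{lem:basis}, there is a dg functor $\B\to\A_{m-1}$ given by $i\mapsto s(i)$ and $p_{ik}\mapsto D^{m-1}_{ik}$. The pushout of $\B\to\B'$ along this functor is $\A_m$, with $a$ mapping to $a_m$. None of these categories has inverted generators. They are therefore cofibrant in Tabuada's model structure \cite{Tab}, and $\B\to\B'$ is a cofibration. So the pushout is a homotopy pushout.

By To\"en's theorem \cite{Toe}, $D(\cD)$ is the derived internal Hom from $\cD^{op}$ to $D(\Z)$. Hence $D(-)$, with restriction functors, takes homotopy pushouts to homotopy pullbacks. Together with \eqref{eq:descent}, this gives
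\begin{align*}
D(\A_m)&\simeq D(\A_{m-1})\times_{D(\B)}D(\B'),\\
\SH(I_m)&\simeq\SH(I_{m-1})\times_{\SH(V_m)}\SH(U_m).
\end{align*}
The functors $F_m$, $F_{m-1}$, $F_\B$, and $F_{\B'}$ are all given by \eqref{eq:F}. They commute with restriction already at the level of dg modules and complexes of sheaves, so they define a map between these two pullback squares. The last three are equivalences, by induction and Proposition~\ref{prop:local}. Therefore $F_m$ is an equivalence.

We now attach the right cusps. By Lemma~\ref{lem:cusps}, restriction $\SH(U_{p+1})\to\SH(V_{p+1})$ is fully faithful. By \eqref{eq:descent}, so is $\SH(\R)\to\SH(I_p)$. Its image consists of the objects which, over $V_{p+1}$, are acyclic in the region just above each strand $j^+$.

The stalk of $F_p(M)$ in that region is an iterated extension of shifts of the cones of $w_k$, for the cusps $k$ at or below $j$. Working upward from the lowest cusp, we see that all these stalks are acyclic if and only if every $w_j$ acts by a quasi-isomorphism. By Proposition~\ref{prop:localize}, $F_p$ thus identifies the full subcategory $D(\A)\subset D(\A_p)$ with the full subcategory $\SH(\R)\subset\SH(I_p)$. The induced functor is $F$, so $F$ is an equivalence.

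Now let $\kk$ be arbitrary, possibly graded. Conditions (S1)--(S3) depend only on the underlying complex of abelian sheaves. So $D(\A\otimes\kk)$ and $\SH(\Lambda,\kk)$ are the categories of $\kk$-module objects in $D(\A)$ and $\SH(\Lambda,\Z)$. The $\Z$-linear equivalence $F$ induces an equivalence between them, again given by \eqref{eq:F}.

The microstalks were computed above. Any equivalence preserves compact objects, and the compact modules are the perfect ones. Finally, by (S1) and (S3), the stalks of a sheaf are all perfect if and only if its microstalks are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the periodic case, replace $\kk$ by $\kk[u^{\pm1}]$. In either case, shifting by a jump of $\mu$ preserves $\kk^n$, so the reductions of Section~\ref{ssec:reduction} respect the rank.

Proposition~\ref{prop:embed} gives a cohomologically fully faithful $A_\infty$ functor $G$ from $\Rep_{<\infty}(\Lambda,\kk)$ to $D(\A\otimes\kk)$. It identifies $\Rep_n(\Lambda,\kk)$ with the modules satisfying $M(j)\simeq\kk^n$ for all $j$. By Theorem~\ref{thm:modules}, $F$ identifies these modules with the sheaves whose microstalks are $\kk^n[\mu]$, that is, with $\Sh_n(\Lambda,\kk)$. Hence $F\circ G$ is an $A_\infty$ equivalence $\Rep_{<\infty}(\Lambda,\kk)\to\Sh_{<\infty}(\Lambda,\kk)$, and it restricts to an $A_\infty$ equivalence in each rank.
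\end{proof}

\begin{thebibliography}{NRSSZ}

\bibitem[AE]{AE} J. Asplund and T. Ekholm, \emph{Chekanov--Eliashberg dg-algebras for singular Legendrians}, arXiv:2102.04858.

\bibitem[Cas]{Cas} R. Casals, \emph{Algebraic and geometric aspects of Demazure weaves}, arXiv:2611.17155.

\bibitem[CDG]{CDG} B. Chantraine, G. Dimitroglou Rizell, and P. Ghiggini, \emph{Representations of the Chekanov--Eliashberg algebra from closed exact Lagrangians I}, arXiv:2508.20964.

\bibitem[CDGG]{CDGG} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini, and R. Golovko, \emph{Noncommutative augmentation categories}, Proceedings of the G\"okova Geometry-Topology Conference 2015.

\bibitem[CNS]{CNS} B. Chantraine, L. Ng, and S. Sivek, \emph{Representations, sheaves, and Legendrian $(2,m)$ torus links}, arXiv:1805.03603.

\bibitem[Che]{Che} Yu. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. 150 (2002).

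\bibitem[EL]{EL} T. Ekholm and Y. Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. 27 (2023).

\bibitem[ENS]{ENS} J. Etnyre, L. Ng, and J. Sabloff, \emph{Invariants of Legendrian knots and coherent orientations}, J. Symplectic Geom. 1 (2002).

\bibitem[GKS]{GKS} S. Guillermou, M. Kashiwara, and P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon, and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, arXiv:1809.08807.

\bibitem[Hai]{Hai} F. Haiden, \emph{Flags and tangles}, Quantum Topol. 12 (2021).

\bibitem[HR]{HR} M. B. Henry and D. Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015).

\bibitem[Kel]{Kel} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).

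\bibitem[Leg]{Leg} N. Legout, \emph{Calabi--Yau structure on the Chekanov--Eliashberg algebra of a Legendrian sphere}, arXiv:2304.03014.

\bibitem[Liu]{Liu} H. Liu, \emph{Partially wrapped contact Fukaya categories of $1$-jet spaces}, arXiv:2611.01689.

\bibitem[Mur]{Mur} J. Murray, \emph{The homotopy cardinality of the representation category for a Legendrian knot}, arXiv:2304.03761.

\bibitem[Ng]{Ng} L. Ng, \emph{Computable Legendrian invariants}, Topology 42 (2003).

\bibitem[NR]{NR} L. Ng and D. Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. 13 (2013).

\bibitem[NRSSZ]{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek, and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020), 2149--2286.

\bibitem[Rod]{Rod} \'A. Rodr\'iguez-L\'opez, \emph{Computable sheaf invariants for Legendrian rainbow closures}, arXiv:2511.15078.

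\bibitem[RS]{RS} D. Rutherford and M. Sullivan, \emph{Sheaves via augmentations of Legendrian surfaces}, arXiv:1912.06186.

\bibitem[Siv]{Siv} S. Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. 4 (2011).

\bibitem[STZ]{STZ} V. Shende, D. Treumann, and E. Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. 207 (2017), 1031--1133.

\bibitem[Tab]{Tab} G. Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem[To\"e]{Toe} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
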